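\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hd}{\widehat{d}}

\title{Evolutionary Trees by Joining Nearest Subtrees:\\
A Short Proof of Steel's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the CFN (Ising) model of evolution, a binary tree on $n$ leaves is to be
inferred from independent samples of the states at its leaves. Daskalakis,
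Mossel and Roch proved Steel's conjecture that $O(\log n)$ samples suffice, in
polynomial time, when the edge lengths are discretized and bounded below the
critical value $g^*=(\ln 2)/4$.

We give a short, self-contained proof of their theorem. Our algorithm
repeatedly joins the two nearest components of a forest, and it never rejects
or undoes a join. The analysis rests on a one-line recursion for second moments
and on a formula that expresses the correlation between two hidden vertices as
the minimum of four observable quantities.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the theorem of Daskalakis, Mossel and
Roch~\cite{DMR} that phylogenies with short, discretized edges can be recovered
from sequences of logarithmic length. The only concentration bounds we need are
the inequalities of Chebyshev and Hoeffding. We first recall the problem and
the earlier proofs.

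\paragraph{Phylogenetic Background.}
A phylogeny is a tree whose leaves are the species alive today. In the
Cavender--Farris--Neyman (CFN) model, a binary state spreads through the tree
and may flip on each edge. The resulting states at the leaves form a
\emph{character}. One observes $k$ independent characters and asks for the
tree. When edge lengths are bounded above and below, $k=\mathrm{poly}(n)$
always suffices~\cite{ESSW}.

\paragraph{Ancestral Reconstruction and Steel's Conjecture.}
The leaves of a deep complete binary tree keep information about the state at
the root exactly when the common edge length is less than
$g^*=(\ln 2)/4$~\cite{KS,BRZ,EKPS}. Steel~\cite{Steel} conjectured that below
this value $k=O(\log n)$ is enough to find the tree itself.
Mossel~\cite{Mossel} proved this for balanced trees, and showed that
polynomially many characters are needed above $g^*$.

General trees, with discretized edge lengths, were settled in~\cite{DMR}. That
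proof estimates ancestral states by recursive majority and merges subtrees at
their roots. Some merges are wrong, so the resulting collisions have to be
detected and removed. The work closest to ours is that of Mihaescu, Hill and
Rao~\cite{MHR}, followed by Brown and Truszkowski~\cite{BT}. They merge nearby
subtrees in the manner of a minimum spanning tree algorithm, and allow a merge
to attach in the middle of an edge. To keep ancestral reconstruction reliable,
they permit at most one long edge in each component. Candidate merges are
tested for this condition and for overlap with other components, and one must
show that some merge always passes. Roch~\cite{Roch11} replaced recursive
majority by linear estimators, using the exponential moment bounds
of~\cite{PR} and the combinatorial algorithm of~\cite{DMR}. Roch and
Sly~\cite{RS} obtained the logarithmic bound for maximum likelihood.

\paragraph{Our Results.}
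We prove the theorem of~\cite{DMR} with an algorithm that has the form of
Kruskal's~\cite{Kruskal}: join the nearest two components, and repeat. Let $g$
bound the edge lengths. Three observations make this work.
\begin{enumerate}
\item {[Short Paths]} If two components are joined by a path of length at most
$2g$, then a multiple of the \emph{sum} of the estimators at its ends is a good
estimator at \emph{every} point of the path. So no condition on the shape of
the components is needed, and anything may attach to the path later.
\item {[One-Sided Errors]} For linear estimators with nonnegative
coefficients, unwanted dependence can only raise a correlation. So the true
correlation is a minimum over four choices, and there is no need to test for
dependence.
\item {[Second Moments]} The squares of estimators in different components are
independent. So second moments and a median of means give all the
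concentration we need.
\end{enumerate}

Several ingredients are borrowed. Merging nearest components comes
from~\cite{MHR}. Linear estimators of ancestral states go back
to~\cite{KS,EKPS,MP}, and are combined with exactly rounded distances
in~\cite{Roch11}. The remark that one of the two subtrees below a vertex must
point away from any given target underlies the ``multiple test''
of~\cite{DMR}; see also~\cite{BT}. Comparing the algorithm with a
deterministic, noiseless run is also from~\cite{DMR}. The median of means is
classical~\cite{NY,JVV}, and a median-type estimate over subtrees appears
in~\cite{Roch08}. No result of these papers is used in our proofs.

\subsection{Formal Definitions and Main Results}

\paragraph{Trees and Characters.}
Let $T$ be an unrooted tree with leaves $[n]=\{1,\dots,n\}$, $n\ge2$, whose
internal nodes have degree $3$. Each edge $e$ has a length $d(e)>0$, and $d$
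also denotes the path metric. We write $[u,v]$ for the path from $u$ to $v$.
In the CFN model the edges carry independent signs $\xi_e\in\{\pm1\}$ with
$\prob[\xi_e=-1]=(1-e^{-2d(e)})/2$. One node receives an independent uniform
sign as its state, and the other states are determined by
$\sigma_u\sigma_v=\prod_{e\in[u,v]}\xi_e$. Thus
\[
\E[\sigma_u\sigma_v]=\theta(u,v),\qquad\text{where }\theta(u,v):=e^{-2d(u,v)}.
\]
The data are $k$ independent copies of the character $(\sigma_a)_{a\in[n]}$.

\begin{definition}[$\Delta$-Branch Model~\cite{DMR}]
For $0<f\le g$ and $\Delta>0$, the \emph{$\Delta$-Branch Model} consists of the
trees whose edge lengths all lie in $[f,g]$ and are multiples of $\Delta$.
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
Let $0<f\le g<g^*$, $\Delta>0$ and $0<\delta<1$. There is a polynomial-time
algorithm that recovers any tree of the $\Delta$-Branch Model, together with
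its edge lengths, with probability at least $1-\delta$ from
\[
k\ \ge\ \frac{c(g)}{\Delta^2}\Big(\log n+\log\frac1\delta\Big)
\]
characters. One can take $c(g)=C\,(2-e^{4g})^{-2}$ with $C$ an absolute
constant. The value $g^*$ is tight: for every $g>g^*$, trees whose edges all
have length $g$ require $n^{\Omega(1)}$ characters.
\end{theorem}
Since $1/\Delta^2\le 1/\min\{\Delta^2,f^2\}$, this contains Theorem~1
of~\cite{DMR}, including its dependence on $f$ and $\Delta$. As
in~\cite{DMR}, the algorithm is given $g$, $\Delta$ and $\delta$.

\begin{corollary}[Jukes--Cantor Model]
For $g<g^*/2$, the upper bound of Theorem~\ref{thm:main} holds, with $c(2g)$ in
place of $c(g)$, in the four-state model where each substitution has rate $1$.
\end{corollary}
Indeed, grouping the four states into two pairs gives the CFN model with edge
lengths $2d(e)$.

\subsection{Organization of the Paper}

Section~\ref{sec:anc} constructs the ancestral estimators and
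Section~\ref{sec:dist} turns them into distances. The algorithm is in
Section~\ref{sec:alg}. Section~\ref{sec:analysis} proves that it is correct
and that $g^*$ is tight.

\subsection{Notation}

Except in Section~\ref{sec:tight}, we fix $\Delta\le g<g^*$; the model is empty
if $\Delta>g$. Then $e^{-4g}>1/2$, and we set
\[
K=\frac{1}{2-e^{4g}}\ \ge 1,\qquad\text{so that}\qquad K=\frac{e^{4g}K+1}{2}.
\]
We cut every edge of $T$ into \emph{segments} of length $\Delta$, and give each
segment its own independent sign of mean $e^{-2\Delta}$. This does not change
the law of a character. The endpoints of the segments are called
\emph{points}. The words \emph{node} and \emph{edge} always refer to the tree
before it was cut.

\section{Reconstruction of Ancestral Sequences}\label{sec:anc}

\paragraph{Linear Estimators.}
We estimate the state at a point by a weighted sum of leaf states.

\begin{definition}[Estimators]
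An \emph{estimator for the point $u$} is a sum $S=\sum_{a\in[n]}c_a\sigma_a$
with $c_a\ge0$ and $\sum_a c_a\theta(a,u)=1$. Its \emph{support} is the set of
leaves $a$ with $c_a>0$. A point $w$ \emph{screens $S$ from} a point $v$ if
$w\in[a,v]$ for every $a$ in the support.
\end{definition}

\begin{lemma}[One-Sided Errors]\label{lem:onesided}
Let $S$ and $S'$ be estimators for distinct points $u$ and $v$. Then
$\E[SS']\ge\theta(u,v)$. Equality holds if $u$ screens $S$ from $v$ and $v$
screens $S'$ from $u$.
\end{lemma}
\begin{proof}
By the triangle inequality,
\[
\E[SS']=\sum_{a,b}c_ac'_b\,\theta(a,b)\ \ge\
\sum_{a,b}c_ac'_b\,\theta(a,u)\,\theta(u,v)\,\theta(v,b)=\theta(u,v).
\]
Under the screening conditions, for $a$ and $b$ in the supports, the walk from
$a$ to $u$ to $v$ to $b$ never backtracks. It is therefore the path $[a,b]$,
and equality holds in every term.
\end{proof}

\paragraph{Growing a Forest.}
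We build a subforest of $T$ one path at a time. Each of its points $z$ receives
a random variable $S_z$ and a set $A(z)$ of at most two \emph{anchors}. These
are never changed afterwards.

\begin{definition}[Admissible Forests]\label{def:adm}
The \emph{initial forest} consists of the $n$ leaves, with $S_a=\sigma_a$ and
$A(a)=\{a\}$. Let $x,y$ be points in different components of a forest $\F$,
such that $d(x,y)\le 2g$ and no interior point of $[x,y]$ is in $\F$. To
\emph{join} $x$ and $y$ is to add $[x,y]$ to $\F$ and to set, for each interior
point $z$ of this path,
\begin{equation}\label{eq:join}
S_z=\frac{S_x+S_y}{\theta(x,z)+\theta(y,z)},\qquad A(z)=\{x,y\}.
\end{equation}
A forest obtained from the initial one by a sequence of joins is
\emph{admissible}.
\end{definition}

\begin{proposition}[Properties of Admissible Forests]\label{prop:adm}
Every point $z$ of an admissible forest satisfies the following.
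\begin{enumerate}
\item {\rm[Estimator]} $S_z$ is an estimator for $z$, supported in the
component of $z$.
\item {\rm[Anchors]} Each $x\in A(z)$ is in the component of $z$, has
$\theta(x,z)>1/2$, and is such that $S_x/\theta(x,z)$ is an estimator for $z$.
\item {\rm[Screening]} For each point $v\ne z$ of $T$, there is $x\in A(z)$
such that $z$ screens $S_x$ from $v$.
\item {\rm[Second Moment]} $\E[S_z^2]\le K$.
\end{enumerate}
\end{proposition}
\begin{proof}
The claims are clear for leaves, and they persist as components grow. So let
$z$ be added by the join of $x$ and $y$, and assume the claims for $x$ and $y$.
Let $T_x$ and $T_y$ be their components just before the join.

The subtree $T_x$ contains the support of $S_x$ and meets $[x,y]$ only at $x$.
Hence $x$ screens $S_x$ from every point of $[x,y]$. In particular
$\theta(a,z)=\theta(a,x)\theta(x,z)$ on the support of $S_x$, so
$S_x/\theta(x,z)$ is an estimator for $z$. Also
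$\theta(x,z)\ge e^{-4g}>1/2$. The same holds for $y$, which proves Claim~2.
Claim~1 follows, because $S_z$ is a convex combination of $S_x/\theta(x,z)$ and
$S_y/\theta(y,z)$.

The subtrees $T_x$ and $T_y$ lie in different components of $T-z$. At least one
of these two components does not contain $v$, which proves Claim~3.

Finally, Lemma~\ref{lem:onesided} gives $\E[S_xS_y]=\theta(x,y)$. The
inequality of arithmetic and geometric means gives
$(\theta(x,z)+\theta(y,z))^2\ge4\,\theta(x,z)\theta(y,z)=4\,\theta(x,y)$. Since
$\theta(x,y)\ge e^{-4g}$,
\[
\E[S_z^2]\ \le\ \frac{2K+2\,\theta(x,y)}{4\,\theta(x,y)}\ \le\
\frac{e^{4g}K+1}{2}=K.
\]
This is Claim~4.
\end{proof}

\section{Distance Estimation}\label{sec:dist}

In this section $\F$ is a fixed, nonrandom admissible forest.

\paragraph{Exact Correlations.}
We do not know which anchor of a point faces away from another point. The next
formula shows that we need not find out.

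\begin{proposition}[Minimum Formula]\label{prop:min}
For distinct points $u,v$ of $\F$,
\begin{equation}\label{eq:min}
\theta(u,v)=\min_{x\in A(u),\ y\in A(v)}\
\frac{\E[S_xS_y]}{\theta(x,u)\,\theta(y,v)}.
\end{equation}
\end{proposition}
\begin{proof}
By Claim~2 of Proposition~\ref{prop:adm} and Lemma~\ref{lem:onesided}, each
ratio is at least $\theta(u,v)$. By Claim~3 we can choose $x$ so that $u$
screens $S_x$ from $v$, and $y$ so that $v$ screens $S_y$ from $u$. This choice
gives equality.
\end{proof}

\paragraph{Empirical Correlations.}
Let $m=\lceil 4096K^2/\Delta^2\rceil$, and let $q$ be the least odd integer
with $q\ge8\ln(5n^2/\delta)$. We use $k=qm$ characters and discard any others.
This is within the bound of Theorem~\ref{thm:main}. Split the characters into
$q$ blocks of size $m$. For points $x,y$ of $\F$, average $S_xS_y$ over each
block, and let $\hC(x,y)$ be the median of these $q$ averages. We call the pair
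$\{x,y\}$ \emph{accurate} if
\[
\big|\hC(x,y)-\E[S_xS_y]\big|\le\Delta/32.
\]

\begin{lemma}[Accuracy of $\hC$]\label{lem:mom}
If $x$ and $y$ lie in different components of $\F$, then $\{x,y\}$ is accurate
with probability at least $1-\delta/(5n^2)$.
\end{lemma}
\begin{proof}
The square $S_x^2$ is a linear combination of products $\sigma_a\sigma_b$ with
$a,b$ in the component of $x$. It is therefore a function of the signs on the
segments of that component, and likewise for $S_y^2$. So $S_x^2$ and $S_y^2$
are independent, and $\E[(S_xS_y)^2]\le K^2$. By Chebyshev's inequality, a
block average is more than $\Delta/32$ from its mean with probability at most
$1024K^2/(m\Delta^2)\le1/4$. The median is that far off only if at least half
of the blocks are. By Hoeffding's inequality this has probability at most
$e^{-2q(1/4)^2}=e^{-q/8}\le\delta/(5n^2)$.
\end{proof}

\paragraph{Rounding.}
For $u,v$ in different components, let $\hth(u,v)$ be the right-hand side
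of~\eqref{eq:min} with $\hC(x,y)$ in place of $\E[S_xS_y]$. Define
\begin{equation}\label{eq:round}
\hd(u,v)=\min\Big\{t\in\{\Delta,2\Delta,\dots\}\ :\ t\le2g,\ \
\hth(u,v)\ge e^{-2t}-\Delta/4\Big\},
\end{equation}
where the minimum of the empty set is $+\infty$.

\begin{proposition}[Accuracy of $\hd$]\label{prop:round}
Suppose that $\{x,y\}$ is accurate for all $x\in A(u)$ and $y\in A(v)$. Then
$\hd(u,v)=d(u,v)$ if $d(u,v)\le2g$, and $\hd(u,v)=+\infty$ otherwise.
\end{proposition}
\begin{proof}
The denominators in~\eqref{eq:min} exceed $1/4$, so
$|\hth(u,v)-\theta(u,v)|\le\Delta/8$. Let $t\le2g$ be a positive multiple of
$\Delta$. If $t\ge d(u,v)$, then $\hth(u,v)\ge e^{-2t}-\Delta/8$, so $t$ passes
the test in~\eqref{eq:round}. Otherwise $d(u,v)\ge t+\Delta$, and
\[
e^{-2t}-\theta(u,v)\ \ge\ e^{-4g}(1-e^{-2\Delta})\ >\ \Delta/2,
\]
where we used $1-e^{-2\Delta}\ge2\Delta e^{-2\Delta}\ge\Delta$. Then
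$\hth(u,v)<e^{-2t}-3\Delta/8$, so $t$ fails the test.
\end{proof}

\section{Reconstruction Algorithm}\label{sec:alg}

\subsection{Description of the Algorithm}

The algorithm is given in Figure~\ref{fig:alg}. It stores a forest with
numbered points, and for each point $z$ the set $A(z)$ and the values of $S_z$
on the $k$ characters. The only values of $\theta$ it needs are those between a
point and its anchors. It computes them from path lengths in its own forest.

\begin{figure}[ht]
\centering
\framebox{\begin{minipage}{0.93\textwidth}\small
\textbf{Algorithm} \textsc{NearestJoin}\\
\textit{Input:} $k$ characters; the parameters $g,\Delta,\delta$.\\
\textit{Output:} A tree with edge lengths.
\begin{itemize}
\item \textbf{0) Initialization:} Start with the isolated leaves $1,\dots,n$,
with $S_a=\sigma_a$ and $A(a)=\{a\}$.
\item \textbf{1) Main Loop:} Repeat $n-1$ times:
\begin{itemize}
\item {[Distances]} Compute $\hd(u,v)$ for all points $u<v$ in different
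components. If all these values are $+\infty$, report failure.
\item {[Join]} Let $(x,y)$ be the lexicographically first pair minimizing
$\hd$. Connect $x$ to $y$ by a new path of $\hd(x,y)/\Delta$ segments. Give its
interior points the next unused numbers, in order from $x$ to $y$.
\item {[Sequences]} Define $S_z$ and $A(z)$ by~\eqref{eq:join} for each new
point $z$.
\end{itemize}
\item \textbf{2) Termination:} Suppress the points of degree $2$ and return the
tree.
\end{itemize}
\end{minipage}}
\caption{Algorithm \textsc{NearestJoin}.}\label{fig:alg}
\end{figure}

\paragraph{Implementation.}
There are $n-1$ rounds and $O(n/\Delta)$ points, and $1/\Delta\le\sqrt{k}$. So
the number of arithmetic operations is polynomial in $n$ and $k$. Exact real
arithmetic is not needed. The denominators in~\eqref{eq:join} exceed $1$, so
the stored numbers and their rounding errors grow by at most a constant factor
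per round. The test in~\eqref{eq:round} was passed or failed with a margin of
$\Delta/8$. Hence $O(n+\log k)$ binary digits are enough.

\subsection{Example}

Take $\Delta=g/2$. Let two leaves $a,b$ be connected by a path $a,w,w',b$ of
three edges of length $g/2$. From each of $w$ and $w'$ hang a deep complete
binary tree, using edges of length $g$. The first round joins $a$ and $b$,
although they have no common neighbor. Such a pair is a ``fake cherry''
in~\cite{DMR}, where the merge must later be detected and undone. Here it does
no harm. The points $w$ and $w'$ receive estimators in the first round, before
we know that the tree branches there. The two deep trees are attached much
later, by joins that end at $w$ and $w'$.

\section{Analysis}\label{sec:analysis}

\subsection{Induction Step}

We show that a nearest pair can always be joined.

\begin{proposition}[Progress]\label{prop:progress}
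Let $\F$ be a disconnected admissible forest. Let $x,y$ minimize $d(x,y)$ among
points in different components of $\F$. Then no interior point of $[x,y]$ is in
$\F$, and $d(x,y)\le2g$.
\end{proposition}
\begin{proof}
An interior point of $[x,y]$ belonging to $\F$ would be in a different
component from $x$ or from $y$. This would give a closer pair.

For the second claim, root $T$ at a leaf. Suppose some node is outside $\F$,
and let $w$ be such a node farthest from the root. It is not a leaf, so it has
two child nodes, and both are in $\F$. They are at distance at most $2g$. They
lie in different components, because the path between them passes through $w$.
Suppose instead that all nodes are in $\F$. As $\F$ is disconnected, some edge
is not contained in $\F$. Its ends lie in different components, at distance at
most $g$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
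Define forests $\F_0,\dots,\F_{n-1}$ in $T$ as follows. Let $\F_0$ be the
initial forest. Obtain $\F_{i+1}$ from $\F_i$ by joining a pair of points in
different components at minimum \emph{true} distance, breaking ties and
numbering points as in Figure~\ref{fig:alg}. By
Proposition~\ref{prop:progress} these forests are admissible. Each join merges
exactly two components. So $\F_{n-1}$ is connected and contains every leaf,
which means that $\F_{n-1}=T$. These forests, with their anchors and the
coefficients of their estimators, do not depend on the data.

Every anchor is a leaf or an end of one of the $n-1$ added paths, so there are
fewer than $3n$ anchors. Consider the pairs of anchors that lie in different
components of some $\F_i$. There are fewer than $5n^2$ of them. By
Lemma~\ref{lem:mom} and a union bound, they are all accurate with probability
at least $1-\delta$. Assume that they are.

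We claim that after $i$ rounds the algorithm holds a copy of $\F_i$, with the
same numbering, anchors and estimators. This is true for $i=0$. Suppose it is
true for some $i<n-1$. If $u,v$ lie in different components of $\F_i$, then so
do $x$ and $y$ for all $x\in A(u)$ and $y\in A(v)$. By
Proposition~\ref{prop:round}, $\hd(u,v)$ equals $d(u,v)$ when this is at most
$2g$, and is infinite otherwise. By Proposition~\ref{prop:progress} the
smallest of these distances is at most $2g$. So the algorithm selects the pair
that defines $\F_{i+1}$ and connects it by a path of the correct length. This
proves the claim, and the case $i=n-1$ shows that the output is $T$.
\end{proof}

\subsection{Tightness}\label{sec:tight}

The last assertion of Theorem~\ref{thm:main} is due to Mossel~\cite{Mossel},
and is quoted from there in~\cite{DMR}. For completeness we include a proof,
based on the standard recursion for the posterior mean at the root (see, e.g.,
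\cite{BCMR}). The trees below belong to the $\Delta$-Branch Model whenever $g$
is a multiple of $\Delta$.

\begin{proposition}[Lower Bound]
Let $g>g^*$ and $n=2^{h+2}$. Suppose that a procedure using $k$ characters
finds the topology of every $n$-leaf tree with all edge lengths equal to $g$,
with probability at least $3/4$. Then
$k\ge\frac18\,(n/4)^{2(g-g^*)/\ln2}$.
\end{proposition}
\begin{proof}
Put $\lambda=e^{-2g}$. Consider the complete binary tree of height $h$ with
edges of length $g$. Let $Q_h^\pm$ be the law of its leaf states given that the
root has state $\pm1$, and let $Q_h=(Q_h^++Q_h^-)/2$. Write
$Q_h^\pm=(1\pm X_h)Q_h$. Then $|X_h|\le1$, and $X_h$ is symmetric under $Q_h$,
as one sees by flipping all states. Let $s_h=\E_{Q_h}[X_h^2]$, so that $s_0=1$.

Let $U$ and $V$ be the values of $\lambda X_h$ on the two halves of the tree of
height $h+1$. Then $Q_{h+1}^\pm=(1\pm U)(1\pm V)\,Q_h\otimes Q_h$. Hence
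$Q_{h+1}=(1+UV)\,Q_h\otimes Q_h$ and $X_{h+1}=(U+V)/(1+UV)$. Under
$Q_h\otimes Q_h$ the variables $U,V$ are independent and symmetric. Averaging
over the sign of $V$ and using $U^2+V^2\le2$, we get
\[
s_{h+1}=\E\,\frac{(U+V)^2}{1+UV}
=\E\,\frac{U^2+V^2-2U^2V^2}{1-U^2V^2}\ \le\ \E[U^2+V^2]=2\lambda^2s_h .
\]
So the total variation distance from $Q_h^\pm$ to $Q_h$ is
$\frac12\E_{Q_h}|X_h|\le\frac12(2\lambda^2)^{h/2}$.

Now take four labelled copies of the tree of height $h$. Connect their roots by
a four-leaf tree with edges of length $g$, in two ways with different
topologies. In either tree, given the states at the four roots, the data form a
product of $4k$ laws of the form $Q_h^\pm$. So the law of the data is within
$2k(2\lambda^2)^{h/2}$ of $Q_h^{\otimes4k}$, and the laws for the two trees are
within $4k(2\lambda^2)^{h/2}$ of each other. Success with probability $3/4$ on
both trees forces this distance to be at least $1/2$. Therefore
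$k\ge\frac18(2\lambda^2)^{-h/2}=\frac18e^{2h(g-g^*)}$, as claimed.
\end{proof}

\section{Conclusion}

Below the critical edge length, a phylogeny can be recovered from $O(\log n)$
characters by always joining the nearest two components. We close with two
questions.
\begin{itemize}
\item Like the theorem of~\cite{DMR}, ours assumes discretized edge lengths. We
use this to normalize the estimators exactly and to make the sequence of joins
nonrandom. Does a variant of \textsc{NearestJoin} work for arbitrary lengths in
$[f,g]$?
\item The independence in Lemma~\ref{lem:mom} comes from the symmetry of the
CFN model. Is there an equally short argument for the general time-reversible
models treated in~\cite{Roch11}?
\end{itemize}

\end{document}
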